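\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\left\|#1\right\|_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Wood's universality theorem for small random noise:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wood proved that the empirical spectral distribution (ESD) of a fixed matrix plus polynomially small iid noise is asymptotically independent of the law of the noise, provided that most rows of the shifted matrix form a stable set. We give a short, self-contained proof. The stable rows are handled all at once by the triangle inequality, and the other rows by a quantitative form of Koml\'os's singularity argument. No least singular value theorem is used, and the only anti-concentration input is Sperner's theorem. One further lemma, combined with a row exchange of Nguyen and Vu, shows that the stability hypothesis can be dropped.
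\end{abstract}

\section{Introduction}

If an $n$ by $n$ complex matrix $A$ has eigenvalues $\lambda_1,\dots,\lambda_n$, listed with multiplicity, then its \emph{empirical spectral distribution} (ESD) is
$$\mu_A=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.$$
For random matrices $A_n$ and $B_n$, the statement that $\mu_{A_n}-\mu_{B_n}$ \emph{converges in probability to zero} means that $\int g\,d\mu_{A_n}-\int g\,d\mu_{B_n}$ does so whenever $g$ is smooth and compactly supported.

For a non-normal matrix, a tiny amount of noise can move the whole ESD. The standard example is the nilpotent Jordan block $T_n$, which has ones on the superdiagonal and zeros elsewhere. Its ESD is $\delta_0$, yet after polynomially small Gaussian noise is added, the ESD tends to the uniform law on the unit circle (see Guionnet, Wood, and Zeitouni \cite{GWZ}, following \'Sniady \cite{Sniady}). Wood \cite{Wood} asked whether the law of the noise matters, and showed that it does not when most rows have the following property.

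\begin{definition}[$\epsilon$-stable \cite{Wood}]
A finite family of vectors is \emph{$\epsilon$-stable} if each member is at distance at least $\epsilon$ from the span of the others.
\end{definition}

\begin{theorem}[Wood \cite{Wood}]\label{main}
Let $M_n$ be deterministic $n$ by $n$ complex matrices with $\sup_n\frac1n\norm{M_n}^2<\infty$. Let $\Phi_n$ and $\Psi_n$ be $n$ by $n$ matrices whose entries are iid copies of $x/\sqrt n$ and of $y/\sqrt n$, where $x$ and $y$ are complex random variables of mean $0$ and variance $1$. For a constant $\gamma>1.5$, put
$$A_n=M_n+n^{-\gamma}\Phi_n,\qquad B_n=M_n+n^{-\gamma}\Psi_n.$$
Suppose that, for almost every $z\in\C$, the matrix $M_n+zI$ has an $\epsilon$-stable set of at least $n-n/\log^{1.1}n$ rows, where $\epsilon=\epsilon(n,z)$ satisfies
\begin{equation}\label{eps}
\frac{n^{3/4-\gamma/2}\log n}{\epsilon}\to0.
\end{equation}
Then $\mu_{A_n}-\mu_{B_n}$ converges in probability to zero.
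\end{theorem}

Our purpose is to give a simple proof of this theorem. We keep Wood's outline, which comes from Tao and Vu \cite{TVK}: pass to log-determinants, write the determinant as a product of distances, and treat the stable rows separately from the rest. In \cite{Wood}, the stable rows are perturbed one at a time, with an induction to track the loss of stability. The remaining rows are controlled by the least singular value theorem of Tao and Vu \cite[Theorem~2.1]{TV}, which rests on inverse Littlewood--Offord theory.

The shortest earlier route to Theorem~\ref{main} that we know goes through the deterministic equivalence theorem of Vogel and Zeitouni \cite{VZ}, which extends a Gaussian result of Basak, Paquette, and Zeitouni \cite{BPZ1}. There the perturbation step is done with a Grushin problem, and a polynomial lower bound on the least singular value is taken as a hypothesis, as it also is in \cite{BPZ2}. That bound must then be imported from \cite{TV}, or from Bordenave and Chafa\"i \cite[Lemma~A.1]{BC}, who combine the net arguments of Rudelson and Vershynin \cite{RV} with the Berry--Esseen theorem. In a different model, Han and Song \cite{HS} have recently controlled log-determinants directly by resampling rows, under a condition on the entries that excludes atoms.

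We simplify both halves of the argument, and singular values do not appear in either. Stability bounds every linear combination of the stable rows from below, so the noise changes the norm of every such combination by a factor $1+o(1)$. This is the whole perturbation step (Lemma~\ref{stable}). For the other rows we only need each distance to be at least $n^{-O(1)}$ with probability tending to one. This much can be proved directly by following the classical proof of Koml\'os's theorem \cite{Komlos} that a random $0/1$ matrix is usually invertible (see \cite[Chapter~14]{Bollobas}).

The same tools, with one more second moment computation, give a stronger result.

\begin{theorem}[Universality without stability]\label{general}
Theorem~\ref{main} holds for every constant $\gamma\ge0$, with no stability hypothesis on the rows of $M_n+zI$.
\end{theorem}

The case $\gamma=0$ is the universality principle of \cite{TVK}, for convergence in probability. To our knowledge the case $\gamma>0$ is new in this generality. The row exchange used in its proof is due to Nguyen and Vu \cite[Section~2]{NV}, who applied it to sign matrices with given row sums.

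Section~\ref{S:app} gives an example. Section~\ref{S:repl} reduces Theorem~\ref{main} to two propositions, which are proved in Sections~\ref{S:stable} and~\ref{S:komlos}. Section~\ref{S:swap} proves Theorem~\ref{general} and is not needed for Theorem~\ref{main}.

We write $\norm{\cdot}$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix. \emph{With high probability} means with probability $1-o(1)$, and $n$ is always assumed large. When an expression involving logarithms is said to converge in probability, it is part of the assertion that the logarithms are finite with high probability. Implied constants may depend on the laws of $x$ and $y$ and on other fixed parameters.

\section{Application to nilpotent block matrices}\label{S:app}

A direct sum $M_n$ of nilpotent Jordan blocks has $\norm{M_n}^2\le n$, so Theorem~\ref{general} gives the following.

\begin{corollary}[Blocks of any size]
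Let $M_n$ be a direct sum of nilpotent Jordan blocks, and let $\gamma\ge0$. If the ESD of $M_n+n^{-\gamma}\Phi_n$ converges in probability to $\mu$ when $x$ is Gaussian, then it does so for every $x$ of mean $0$ and variance $1$.
\end{corollary}

This includes blocks of size $b\sim c\log n$, the case left open in \cite{Wood}; for the Gaussian limits, see Feldheim, Paquette, and Zeitouni \cite{FPZ}. Theorem~\ref{main} does not apply in this case. Indeed, any $n-o(n/\log n)$ rows contain a whole block, and the last row of $T_b+zI$ is within $|z|^b=n^{c\log|z|+o(1)}$ of the span of the others, so \eqref{eps} fails for small $|z|$.

\section{The replacement principle and the reduction to distances}\label{S:repl}

We need only a special case of the replacement principle of Tao and Vu \cite[Theorem~2.1]{TVK}. We include their argument, which is short in this case.

\begin{lemma}[Replacement principle]\label{repl}
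Let $A_n,B_n$ be random $n$ by $n$ matrices with $\E\norm{A_n}^2+\E\norm{B_n}^2=O(n)$. Suppose that, for almost every $z\in\C$,
$$u_n(z):=\frac1n\log|\det(A_n+zI)|-\frac1n\log|\det(B_n+zI)|$$
converges in probability to zero. Then so does $\mu_{A_n}-\mu_{B_n}$.
\end{lemma}

\begin{proof}
Let $g$ be smooth and supported in a disk $\Omega$ centered at $0$. Since $\Delta\log|z|=2\pi\delta_0$,
$$\int g\,d\mu_{A_n}-\int g\,d\mu_{B_n}=\frac1{2\pi}\int_\Omega(\Delta g)(-z)\,u_n(z)\,d^2z.$$
We have $\int_\Omega\log^2|\lambda+z|\,d^2z=O(1+|\lambda|^2)$. By Cauchy--Schwarz and Schur's inequality $\sum_j|\lambda_j(A)|^2\le\norm A^2$, it follows that $\E\int_\Omega u_n^2\,d^2z=O(1)$. Thus $u_n$ is bounded in $L^2$ of the finite measure $\Prob\otimes d^2z|_\Omega$, and by Fubini's theorem it tends to zero in that measure. Hence $\E\int_\Omega|u_n|\,d^2z\to0$.
\end{proof}

The moment condition holds in Theorems~\ref{main} and~\ref{general}, since $\E\norm{A_n}^2=\E\norm{B_n}^2=\norm{M_n}^2+n^{1-2\gamma}$. Now fix $z$ and rescale, putting
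$$X=\sqrt n\,\Phi_n,\qquad Y=\sqrt n\,\Psi_n,\qquad D=n^{\gamma+1/2}(M_n+zI).$$
Then
\begin{equation}\label{rescaled}
u_n(z)=\frac1n\log|\det(D+X)|-\frac1n\log|\det(D+Y)|.
\end{equation}
From here on, $X$ and $Y$ are $n$ by $n$ matrices of iid copies of $x$ and of $y$, and $D$ is any deterministic $n$ by $n$ matrix with
\begin{equation}\label{size}
\norm D\le n^K\quad\text{for a constant }K\ge2.
\end{equation}
In our application, $K=\gamma+2$ works.

For a matrix $W$, let $d_i(W)$ be the distance from its $i$-th row to the span of the preceding rows. The volume spanned by the rows is
$$\vol(W)=\det(WW^*)^{1/2}=\prod_i d_i(W).$$
It does not depend on the order of the rows, and it equals $|\det W|$ when $W$ is square.

\begin{proposition}\label{logdet}
Let $W$ consist of $m=n-o(n/\log n)$ rows of $D$. If these rows are $\eta$-stable and $n^{3/2}/\eta\to0$, then
$$\frac1n\log|\det(D+X)|-\frac1n\log\vol(W)$$
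converges in probability to zero.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, given Proposition~\ref{logdet}]
The $\epsilon$-stable rows of $M_n+zI$ give $\eta$-stable rows of $D$ with $\eta=n^{\gamma+1/2}\epsilon$. By \eqref{eps},
$$n^{3/2}/\eta=n^{1-\gamma}/\epsilon\le n^{3/4-\gamma/2}/\epsilon\to0.$$
Apply Proposition~\ref{logdet} to $X$ and to $Y$, with the same $W$, and subtract. This shows that \eqref{rescaled} tends to zero in probability for almost every $z$, and Lemma~\ref{repl} applies.
\end{proof}

The rows outside $W$ will be discarded using a crude estimate. As a statement it is a weak consequence of \cite[Theorem~2.1]{TV}; we prove it from scratch in Section~\ref{S:komlos}.

\begin{proposition}\label{crude}
With high probability, $n^{-K-2}\le d_i(D+X)\le2n^K$ for all $1\le i\le n$.
\end{proposition}

\section{Proof of Proposition~\ref{logdet}}\label{S:stable}

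\begin{lemma}\label{stable}
Let $W$ and $F$ be $m$ by $n$ matrices, and suppose that the rows of $W$ are $\eta$-stable. If $\delta:=\sqrt m\norm F/\eta<1$, then for every $i$,
$$(1-\delta)\,d_i(W)\le d_i(W+F)\le(1+\delta)\,d_i(W).$$
\end{lemma}

\begin{proof}
For a row vector $c\in\C^m$, stability gives $\norm{cW}\ge\eta|c_j|$ for each $j$. Hence $\norm{cF}\le\sqrt m\max_j|c_j|\norm F\le\delta\norm{cW}$, and so
$$(1-\delta)\norm{cW}\le\norm{c(W+F)}\le(1+\delta)\norm{cW}.$$
Minimize over all $c$ with $c_i=1$ and $c_j=0$ for $j>i$.
\end{proof}

To prove Proposition~\ref{logdet}, permute the rows so that those of $W$ come first. This changes neither $|\det(D+X)|$ nor the law of $X$. Let $F$ consist of the first $m$ rows of $X$. Then $\E\delta^2\le n^3/\eta^2\to0$, so $\delta\to0$ in probability. By Lemma~\ref{stable} and Proposition~\ref{crude}, with high probability
$$\frac1n\log\frac{|\det(D+X)|}{\vol(W)}
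=\frac1n\sum_{i\le m}\log\frac{d_i(W+F)}{d_i(W)}+\frac1n\sum_{i>m}\log d_i(D+X)
=O\Big(\delta+\frac{n-m}{n}\log n\Big).$$
The right side tends to zero in probability. \hfill$\square$

\section{The Koml\'os approach to the remaining rows}\label{S:komlos}

Let $x'$ be an independent copy of $x$. Since $x$ is not constant, we can fix $r>0$ with $p:=\Prob(|x-x'|>2r)>0$. Two points in a disk of radius $r$ are within $2r$ of each other, so
\begin{equation}\label{ball}
\Prob(|x-w|\le r)\le q:=\sqrt{1-p}<1\qquad\text{for all }w\in\C.
\end{equation}

\subsection{Two small ball estimates for one vector}

In this subsection $\xi\in\C^N$ is a vector of iid copies of $x$. The first lemma is a metric version of an observation of Odlyzko \cite{Odlyzko}.

\begin{lemma}\label{subspace}
For any $a\in\C^N$ and any subspace $H\subseteq\C^N$ of codimension $d\ge1$,
$$\Prob\big(\dist(a+\xi,H)\le r/\sqrt N\big)\le q^d.$$
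\end{lemma}

\begin{proof}
Take a $d$ by $N$ matrix $U$ with kernel $H$, and choose $d$ columns whose determinant has the largest modulus. Multiplying $U$ on the left by an invertible matrix, we may assume that these columns form the identity. By Cramer's rule, all entries of $U$ then have modulus at most $1$. As $U$ vanishes on $H$, each coordinate of $U(a+\xi)$ has modulus at most $\sqrt N\dist(a+\xi,H)$. Condition on the entries of $\xi$ outside the $d$ chosen positions. The $d$ coordinates of $U(a+\xi)$ become independent translates of $x$, and by \eqref{ball} they all have modulus at most $r$ with probability at most $q^d$.
\end{proof}

The second lemma is Erd\H os's form \cite{Erdos} of the Littlewood--Offord inequality. The reduction to random signs is the standard one from the proof of the Kolmogorov--Rogozin inequality.

\begin{lemma}\label{LO}
If at least $L\ge1$ coordinates of $v\in\C^N$ have modulus at least $t>0$, then
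$$\sup_{w\in\C}\Prob\Big(\Big|\sum_jv_j\xi_j-w\Big|\le rt/2\Big)=O(L^{-1/2}),$$
with a constant depending only on $p$.
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, and let $\sigma_j$ be independent fair signs. Then $\sum_jv_j\xi_j$ has the same law as
$$S=\frac12\sum_jv_j(\xi_j+\xi_j')+\frac12\sum_j\sigma_jb_j,\qquad b_j=v_j(\xi_j-\xi_j').$$
By Chebyshev's inequality, with probability $1-O(1/L)$ at least $pL/2$ indices have $|b_j|>2rt$. Fix such $\xi$ and $\xi'$. There is then a set $J$ of $\ell\ge pL/4$ indices on which $|\re b_j|>rt$, or one on which $|\im b_j|>rt$. The two cases are alike, so assume the first.

Fix the signs outside $J$, and encode the others by the set $\{j\in J:\sigma_j\re b_j>0\}$. Enlarging this set raises $\re S$ by more than $rt$. So the sets for which $|S-w|\le rt/2$ form an antichain, and by Sperner's theorem there are at most $\binom{\ell}{\lfloor\ell/2\rfloor}=O(2^\ell/\sqrt\ell)$ of them.
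\end{proof}

\subsection{Proof of Proposition~\ref{crude}}

Write $A=D+X$. By \eqref{size} and Markov's inequality, $\norm A\le2n^K$ with probability at least $1-n^{-2}$. This gives the upper bound. For the lower bound, let $\pi_i=\Prob(d_i(A)\le n^{-K-2})$. We claim that, uniformly in $i$,
\begin{equation}\label{two}
\pi_i\le q^{n-i+1}\qquad\text{and}\qquad\pi_i=O(n^{-1/4}).
\end{equation}
Taking the geometric mean of these bounds and summing gives $\sum_i\pi_i=O(n^{-1/8})$, which is enough. The first bound is Lemma~\ref{subspace}, applied conditionally on the first $i-1$ rows.

For the second, let $B$ be $A$ with row $i$ deleted, let $C_1,\dots,C_n\in\C^{n-1}$ be the columns of $B$, and put $L=\lceil\sqrt n\,\rceil$. Call $B$ \emph{good} if $\norm B\le2n^K$ and every column is at distance more than $r/\sqrt n$ from the span of any $L-1$ other columns. The columns are independent, and such a span has codimension at least $n-L$. By Lemma~\ref{subspace} and the union bound, $B$ fails to be good with probability at most $n^{-2}+n^Lq^{n-L}=O(n^{-2})$.

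Fix a good $B$ and a unit vector $v$ with $Bv=0$. Relabel the columns so that $|v_1|\ge\dots\ge|v_n|$. Since $|v_1|\ge n^{-1/2}$,
$$\frac rn\le|v_1|\dist(C_1,\Span\{C_2,\dots,C_L\})
\le\Big\|\sum_{j\le L}v_jC_j\Big\|_2
=\Big\|\sum_{j>L}v_jC_j\Big\|_2
\le|v_L|\sqrt n\norm B.$$
Thus $v$ has $L$ coordinates of modulus at least $t=\frac r2n^{-K-3/2}$. The functional $w\mapsto\sum_jv_jw_j$ has norm one and vanishes on the rows of $B$, so $d_i(A)\ge|\sum_jv_jA_{ij}|$. Row $i$ is independent of $B$, and $n^{-K-2}\le rt/2$ for large $n$. Lemma~\ref{LO} therefore bounds the conditional probability that $d_i(A)\le n^{-K-2}$ by $O(L^{-1/2})=O(n^{-1/4})$. This proves \eqref{two}, and completes the proofs of Proposition~\ref{crude} and Theorem~\ref{main}. \hfill$\square$

\section{The row exchange approach to removing stability}\label{S:swap}

Without stability, the noise may change the volume substantially. However, the distance from a noisy row to a subspace of large codimension depends, to leading order, only on the mean and variance of the noise. So we can exchange the rows of $Y$ for those of $X$ one at a time, as in \cite{NV}. That paper uses Talagrand's inequality and a least singular value bound. Here Chebyshev's inequality and Section~\ref{S:komlos} suffice.

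\subsection{The distance from one row to a subspace}

\begin{lemma}\label{conc}
Let $\xi\in\C^n$ be a vector of iid copies of $x$, let $a\in\C^n$, and let $H$ be a subspace of codimension $d$. Put
$$s=\dist(a,H)^2+d,\qquad R=\dist(a+\xi,H)^2/s.$$
As $d\to\infty$, we have $\E|R-1|\to0$ and $\Prob(R<1/2)=O(d^{-1/2})$, uniformly in $n$, $a$, and $H$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $H^\perp$, so that $\sum_jP_{jj}=\sum_{j,k}|P_{jk}|^2=d$. Expanding $\norm{P(a+\xi)}^2$ gives
$$sR=\norm{Pa}^2+\sum_jP_{jj}|\xi_j|^2+Z,\qquad
Z=2\re(a^*P\xi)+\sum_{j\ne k}P_{jk}\bar\xi_j\xi_k.$$
Thus $\E Z=0$ and $\E R=1$. In the last sum, terms belonging to different unordered pairs $\{j,k\}$ are orthogonal, so its second moment is at most $2d$. Since $\E|a^*P\xi|^2=\norm{Pa}^2$, we get $\E Z^2\le8s$.

Define $T$ by the same formula as $R$, but with $\min(|\xi_j|^2,\sqrt d)$ in place of $|\xi_j|^2$ in the diagonal sum. Then $T\le R$ and
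$$\E(R-T)\le\E(|x|^2-\sqrt d)_+\to0,$$
so $\E T\to1$. The truncated diagonal sum has variance at most $\sqrt d\sum_jP_{jj}^2\le d^{3/2}$, whence
$$\Var T\le2(8s+d^{3/2})/s^2\le18d^{-1/2}.$$
It follows that $\E|R-1|\le\E(R-T)+\E|T-1|\to0$. By Chebyshev's inequality, $\Prob(R<1/2)\le\Prob(T<1/2)=O(d^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

By Lemma~\ref{repl}, it is enough to show that \eqref{rescaled} tends to zero in probability whenever $D$ satisfies \eqref{size}. We may assume that $X$ and $Y$ are independent, since otherwise we can compare each with a copy of $Y$ that is independent of both. Choose $r>0$ and $q<1$ so that Lemma~\ref{subspace} holds for both $x$ and $y$.

Write $D_j,X_j,Y_j$ for the rows of $D,X,Y$, and let $m=n-\lceil\sqrt n\,\rceil$. For $0\le i\le m$, let $W_i$ be the $m$ by $n$ matrix with rows $D_j+X_j$ for $j\le i$ and $D_j+Y_j$ for $i<j\le m$. By Proposition~\ref{crude}, with high probability $\vol(W_0)$ and $\vol(W_m)$ are nonzero and
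\begin{equation}\label{trim}
u_n(z)=\frac1n\log\frac{\vol(W_m)}{\vol(W_0)}+O\Big(\frac{\log n}{\sqrt n}\Big).
\end{equation}

The matrices $W_{i-1}$ and $W_i$ agree outside row $i$. Let $H_i$ be the span of their other $m-1$ rows. It is independent of $X_i$ and $Y_i$, and it has codimension at least $\sqrt n$. Put $s_i=\dist(D_i,H_i)^2+\codim H_i$ and
$$R_i=\dist(D_i+X_i,H_i)^2/s_i,\qquad R_i'=\dist(D_i+Y_i,H_i)^2/s_i.$$
Since $s_i\le2n^{2K}$, Lemma~\ref{subspace} shows that all the $R_i$ and $R_i'$ are at least $n^{-2K-2}$, except with probability at most $2nq^{\sqrt n}$.

Computing both volumes with row $i$ placed last gives $\vol(W_i)^2R_i'=\vol(W_{i-1})^2R_i$. Hence, with high probability,
$$\frac2n\Big|\log\frac{\vol(W_m)}{\vol(W_0)}\Big|
\le\frac1n\sum_{i=1}^m\big(|\log R_i|+|\log R_i'|\big)
\le\frac1n\sum_{i=1}^m\big(h(R_i)+h(R_i')\big),$$
where $h(R)=2|R-1|+(2K+2)(\log n)\mathbf 1_{\{R<1/2\}}$. By Lemma~\ref{conc}, applied conditionally on $H_i$, the right side has expectation $o(1)+O(n^{-1/4}\log n)$. Markov's inequality and \eqref{trim} complete the proof. \hfill$\square$

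\begin{thebibliography}{99}

\bibitem{BPZ1} A.~Basak, E.~Paquette, and O.~Zeitouni. Regularization of non-normal matrices by Gaussian noise---the banded Toeplitz and twisted Toeplitz cases. \emph{Forum Math. Sigma}, 7:e3, 2019.

\bibitem{BPZ2} A.~Basak, E.~Paquette, and O.~Zeitouni. Spectrum of random perturbations of Toeplitz matrices with finite symbols. \emph{Trans. Amer. Math. Soc.}, 373:4999--5023, 2020.

\bibitem{Bollobas} B.~Bollob\'as. \emph{Random Graphs}. Cambridge University Press, second edition, 2001.

\bibitem{BC} C.~Bordenave and D.~Chafa\"i. Around the circular law. \emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem{Erdos} P.~Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{FPZ} O.~Feldheim, E.~Paquette, and O.~Zeitouni. Regularization of non-normal matrices by Gaussian noise. \emph{Int. Math. Res. Not.}, (18):8724--8751, 2015.

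\bibitem{GWZ} A.~Guionnet, P.~M. Wood, and O.~Zeitouni. Convergence of the spectral measure of non-normal matrices. \emph{Proc. Amer. Math. Soc.}, 142:667--679, 2014.

\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547, 2026.

\bibitem{Komlos} J.~Koml\'os. On the determinant of $(0,1)$ matrices. \emph{Studia Sci. Math. Hungar.}, 2:7--21, 1967.

\bibitem{NV} H.~H. Nguyen and V.~H. Vu. Circular law for random discrete matrices of given row sum. \emph{J. Comb.}, 4:1--30, 2013. arXiv:1203.5941.

\bibitem{Odlyzko} A.~M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47:124--133, 1988.

\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem{Sniady} P.~\'Sniady. Random regularization of Brown spectral measure. \emph{J. Funct. Anal.}, 193:291--313, 2002.

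\bibitem{TV} T.~Tao and V.~Vu. Random matrices: the circular law. \emph{Commun. Contemp. Math.}, 10:261--307, 2008.

\bibitem{TVK} T.~Tao and V.~Vu. Random matrices: universality of ESDs and the circular law. \emph{Ann. Probab.}, 38:2023--2065, 2010. With an appendix by M.~Krishnapur.

\bibitem{VZ} M.~Vogel and O.~Zeitouni. Deterministic equivalence for noisy perturbations. \emph{Proc. Amer. Math. Soc.}, 149:3905--3911, 2021. arXiv:2001.09024.

\bibitem{Wood} P.~M. Wood. Universality of the ESD for a fixed matrix plus small random noise: a stability approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1877--1896, 2016. arXiv:1403.4593.

\end{thebibliography}

\end{document}
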